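\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}

\title{Maximin Shares of Conflicting Items by Trimming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible items to $n$ agents when each bundle
must be independent in a conflict graph of maximum degree $\Delta<n$. Hummel
and Hetland proved that every agent can be guaranteed more than a third of her
maximin share, with exact ratios depending on $n$ and the chromatic number. We
give a short, self-contained proof with the same ratios. For $n\ge4$, it
consists of one greedy rule and one counting inequality, and it needs neither
matchings nor reductions of the instance. The same rule gives their
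polynomial-time guarantee without Brooks' theorem, and raises it from $3/7$ to
$1/2$ when $\Delta=2$.
\end{abstract}

\section{Introduction}

A standard benchmark for dividing indivisible items is the \emph{maximin
share} (MMS): the value an agent can secure by splitting the items into $n$
bundles and keeping the worst~\cite{Budish}. In many applications, some pairs
of items cannot have the same owner, as with two shifts that overlap. These
pairs are the edges of a \emph{conflict graph}, and an allocation must then be
a proper coloring of the graph, with the agents as colors.

Hummel and Hetland~\cite{HH} proved two main results for this setting, both
assuming that $n$ exceeds the maximum degree $\Delta$. The first is that every
agent can be given a fraction $\alpha>1/3$ of her maximin share. The second is
that a fraction of about $2/\Delta$ can be reached in polynomial time. In this
paper, we look for simple reasons why these results hold.

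\paragraph{Our contributions.}
We prove the existence theorem with all of its original ratios
(Theorem~\ref{thm:exist}). The proof uses a single rule: the first agent in
line offers an independent set, the set is trimmed for as long as somebody
still wants it, and the \emph{last} agent in line who wants it gets it. This
settles all $n\ge4$, and divide and choose settles $n\le3$. We then use the
same rule to find a $\min\{1/2,\,2/(\Delta+2)\}$-approximate MMS allocation in
polynomial time (Theorem~\ref{thm:poly}). No outside result is used in either
proof. The existence proof is complete at the end of Section~\ref{sec:exist}.

\paragraph{Prior work.}
The original existence proof~\cite{HH} first reduces the instance by giving
away valuable items. It then splits into four cases, in which bag filling is
run on various partitions, and adds a further case analysis for three agents.
Li and Vetta~\cite{LV} treat the more general hereditary set systems by
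allocating smallest acceptable bundles. They give a short analysis for the
ratio $1/3$ and a longer one for $11/30$, neither of which covers all the
ratios of~\cite{HH}.

The simplest earlier route to these ratios that we know of is due to
Hummel~\cite{Hummel}, who obtains $n/(2n-1)$ for hereditary set systems. This
implies Theorem~\ref{thm:exist} for $n\ge4$, with a better ratio on
non-bipartite graphs, but not for $n=2$ or $n=3$. The proof rests on the lone
divider theorem of Aigner-Horev and Segal-Halevi~\cite{AS}, and hence on their
Hall-type theorem for envy-free matchings. Other work on conflict graphs
concerns egalitarian welfare~\cite{Chiarelli} or envy-based
fairness~\cite{Haviv,MS}.

Several of our ingredients are known. Trimming goes back to the last diminisher
procedure of Banach and Knaster~\cite{Steinhaus}, and our count refines the
short analysis of Li and Vetta. The idea of letting one agent supply the sets
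and lose all ties is from Hummel and Hetland, and our
inequality~\eqref{eq:count} combines two bounds that they derive separately.
The three-agent proof opens like Steinhaus's procedure~\cite{Steinhaus} and
counts damaged parts as Hummel does. What we add is one rule under which the
reduction and the separate stages of bag filling become unnecessary, the short
finish for three agents, and a recoloring step that replaces Brooks' theorem
(Lemma~\ref{lem:pack}).

\section{Preliminaries}

\begin{definition}
An \emph{instance} $(N,M,V,G)$ consists of agents $N=\{1,\dots,n\}$, a finite
set $M$ of items, a family $V$ of additive valuations
$v_i:2^M\to\mathbb{R}_{\ge0}$, and a \emph{conflict graph} $G$ on $M$. A
\emph{feasible allocation} is a partition $\langle A_1,\dots,A_n\rangle$ of $M$
into independent sets, possibly empty, where $A_i$ is the \emph{bundle} of
agent $i$.
\end{definition}

We write $\Delta$ and $\chi$ for the maximum degree and the chromatic number of
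$G$, and assume throughout that $n>\Delta$. Any assignment of disjoint
independent sets to the agents then extends to a feasible allocation: add the
other items one at a time, each to a bundle containing none of its neighbors.
No agent loses value in this process, so our constructions may leave items
unallocated.

\begin{definition}
The \emph{maximin share} of agent $i$ is
\[
  \mu_i=\max_A\,\min_k\, v_i(A_k),
\]
where $A$ ranges over the feasible allocations. A maximizer is an \emph{MMS
partition} for $i$, and we call its sets her \emph{parts}. A feasible
allocation $A$ is \emph{$\alpha$-approximate MMS} if $v_i(A_i)\ge\alpha\mu_i$
for every $i$.
\end{definition}

Note that $v_i(M)\ge n\mu_i$. Given a threshold $x_i\ge0$, we say that agent
$i$ \emph{accepts} a set $B$ if $v_i(B)\ge x_i$, and \emph{rejects} it
otherwise. An agent is \emph{waiting} until she receives a bundle, and an item
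is \emph{free} until it is allocated.

\section{Maximin Shares by Trimming}

We first describe the rule and prove the existence theorem, and then turn to
polynomial time.

\subsection{Existence}\label{sec:exist}

A subset of an independent set is independent, so any offer can be trimmed to
limit the loss it causes the other agents.

\begin{algorithm}\label{alg:trim}
The input is a threshold for each agent, and disjoint independent sets
$S_1,\dots,S_n$ that agent~$1$ accepts. Repeat the following round while some
agent is waiting.
\begin{enumerate}
\item The \emph{lowest}-numbered waiting agent offers an independent set of
  free items that she accepts. If she is agent~$1$, she offers one of the
  sets~$S_k$.
\item Take an inclusion-minimal subset of the offer that some waiting agent
  accepts. Give it to the \emph{highest}-numbered waiting agent who accepts it.
\end{enumerate}
\end{algorithm}

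Each round gives one agent an independent set that she accepts. The algorithm
can therefore fail only if some agent has nothing to offer.

\begin{lemma}\label{lem:trim}
In Algorithm~\ref{alg:trim}, agent~$1$ can always make her offer. When an agent
$i>1$ is due to make an offer, she values the bundle of agent~$1$ at less than
$x_i$, and each allocated bundle that is not a single item at no more than
$2x_i$.
\end{lemma}

\begin{proof}
While agent~$1$ is waiting, fewer than $n$ rounds have been completed, and each
took items from only one $S_k$. So some $S_k$ is entirely free.

If $i>1$ is due to make an offer, she has been waiting in every round so far,
including the one that served agent~$1$. Since $i$ had priority in step~2, she
rejects the bundle of agent~$1$. By minimality, she also rejects every proper
subset of an allocated bundle, and a bundle of two or more items is the union
of two proper subsets.
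\end{proof}

For three agents the theorem asks for the ratio $2/3$, which we get by dividing
and choosing twice.

\begin{lemma}\label{lem:three}
Every instance with $n=3>\Delta$ has a $2/3$-approximate MMS allocation.
\end{lemma}

\begin{proof}
Let $x_i=2\mu_i/3$. Since $v_i(M)\ge3\mu_i$, agents $2$ and $3$ each accept at
least one part of an MMS partition for agent~$1$. If they can be given
different parts that they accept, agent~$1$ takes the third. Otherwise they
accept only one part, the same for both, and we give agent~$1$ a part $B$ that
both reject.

Now delete the items of $B$ from an MMS partition for agent~$2$, leaving three
independent sets. Agent~$2$ rejects such a set only if it has lost more than
$\mu_2/3$ in value. As $v_2(B)<2\mu_2/3$, she accepts at least two of them.
Agent~$3$ accepts at least one, because
$v_3(M\setminus B)>3\mu_3-x_3\ge3x_3$. Let agent~$3$ choose first and
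agent~$2$ second.
\end{proof}

\begin{theorem}[Hummel and Hetland~\cite{HH}]\label{thm:exist}
Every instance with $n>\Delta$ has an $\alpha$-approximate MMS allocation,
where
\[
\alpha=
\begin{cases}
1 & \text{if } n\le2,\\
2/3 & \text{if } n=3,\\
n/(2n-1) & \text{if } n\ge4 \text{ and } \chi\le2,\\
\chi/(3\chi-3) & \text{if } n\ge4 \text{ and } \chi\ge3.
\end{cases}
\]
In particular, $\alpha>1/3$.
\end{theorem}

\begin{proof}
A single agent takes everything. If $n=2$, agent~$2$ chooses the better part of
an MMS partition for agent~$1$, which is worth at least $v_2(M)/2\ge\mu_2$ to
her, and agent~$1$ takes the other. The case $n=3$ is Lemma~\ref{lem:three}.

For $n\ge4$, run Algorithm~\ref{alg:trim} with $x_i=\alpha\mu_i$, letting
$S_1,\dots,S_n$ be an MMS partition for agent~$1$. Suppose that some agent $i$
has nothing to offer. By Lemma~\ref{lem:trim}, $i>1$ and $\mu_i>0$. Let $s$ be
the number of agents other than agent~$1$ whose bundle is a single item, and
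let $r=n-s\ge2$. At least $r$ parts of an MMS partition for $i$ avoid these $s$
items. Let $U$ be the union of exactly $r$ such parts. Then $U$ is covered by
\begin{itemize}
\item the bundle of agent~$1$, which is worth less than $x_i$ to $i$;
\item at most $r-2$ other bundles, none of them a single item, and so each
  worth at most $2x_i$ to $i$; and
\item the free items of $U$. Using either the $r$ parts or a $\chi$-coloring,
  we can split these into $t=\min\{r,\chi\}$ independent sets. Agent $i$
  rejects each of them, as she has nothing to offer.
\end{itemize}
Hence $r\mu_i\le v_i(U)<\bigl(1+2(r-2)+t\bigr)\alpha\mu_i$, that is,
\begin{equation}\label{eq:count}
  \frac1\alpha<2+\frac{t-3}{r}.
\end{equation}
If $\chi\le2$, the right-hand side is at most $2-1/r\le2-1/n=1/\alpha$. If
$\chi\ge3$, then $t-3\le t(1-3/\chi)\le r(1-3/\chi)$, so it is at most
$3-3/\chi=1/\alpha$. Both contradict~\eqref{eq:count}, so every agent receives
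a bundle that she accepts.
\end{proof}

\subsection{Polynomial Time}\label{sec:poly}

We now assume rational item values. To run Algorithm~\ref{alg:trim}
efficiently, we need a substitute for the MMS partition of agent~$1$. The next
lemma builds one from a greedy coloring.

\begin{lemma}\label{lem:pack}
Let $D\ge\max\{\Delta,1\}$ and $r\ge2$ be integers, let $F\subseteq M$, and let
$v$ be an additive valuation under which every item of $F$ is worth less
than~$1$. If $v(F)\ge2r+D-2$, then $r$ disjoint independent subsets of $F$,
each worth at least~$1$, can be found in polynomial time.
\end{lemma}

\begin{proof}
Color $F$ greedily with $D+1$ colors, allowing empty classes. Since
$v(F)\ge D+2$, some class has a minimal subset $B$ with $v(B)\ge1$. Fix
$y\in B$. Then $v(B\setminus\{y\})<1$, and so $v(B)<2$. If $r>2$, set $B$ aside
and repeat with $F\setminus B$ and $r-1$. We may thus assume that $r=2$.

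Let $C$ be any class other than that of $B$. If $v(C)\ge1$, take $B$ and $C$.
Otherwise, form an independent set $C'$ from $C$ by removing the neighbors of
$y$ and adding $y$. Put
\[
T=\begin{cases}
C' & \text{if } v(C')\ge1,\\
C'\cup(B\setminus\{y\}) & \text{if } v(C')<1.
\end{cases}
\]
In both cases $v(T)<2$, and $T$ contains an independent set worth at least~$1$,
namely $C'$ or $B$.

The items of $C\setminus T$ are neighbors of $y\in T$, so each has at most
$D-1$ neighbors in $F\setminus T$. Moving them one at a time to the other $D$
colors gives a proper $D$-coloring of $F\setminus T$. As $v(F\setminus T)>D$,
one of its classes serves as the second set.
\end{proof}

If only one agent remains, we need one valuable independent set instead. The
following known argument uses a partition due to Lov\'asz~\cite{Lovasz66}.
Halld\'orsson and Lau~\cite{HL} obtain a better ratio from partitions of this
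kind.

\begin{lemma}\label{lem:single}
Given an integer $D\ge\Delta$, a set $F\subseteq M$ and an additive valuation,
one can find in polynomial time an independent subset of $F$ worth at least
$2/(D+2)$ times as much as the best one.
\end{lemma}

\begin{proof}
Split $F$ arbitrarily into $q=\lfloor D/2\rfloor+1$ groups. While some item has
two or more neighbors in its own group, move it to a group where it has at most
one. Such a group exists because $2q>D$, and each move reduces the number of
edges inside groups. In the end, each group induces only disjoint edges and
isolated items. Its best independent subset is found by dropping the cheaper
end of each edge. Take the most valuable of these $q$ subsets. Any independent
subset of $F$ has at least a fraction $1/q\ge2/(D+2)$ of its value in one
group, which proves the bound.
\end{proof}

\begin{theorem}\label{thm:poly}
For every instance with $n>\Delta$, an $\alpha$-approximate MMS allocation can
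be found in polynomial time, where
\[
\alpha=
\begin{cases}
1/2 & \text{if } \Delta\le2,\\
2/(\Delta+2) & \text{if } \Delta>2.
\end{cases}
\]
In particular, $\alpha>1/\Delta$ when $\Delta>2$.
\end{theorem}

\begin{proof}
Let $D=\max\{\Delta,2\}$, so that $\alpha=2/(D+2)$. We start with the usual
removal of valuable items~\cite{AMNS,HH}. Let $r$ be the current number of
waiting agents, $F$ the current set of free items, and $x_i=\alpha v_i(F)/r$.
While some waiting agent accepts a single free item, give it to her and update
$r$, $F$ and the thresholds. At every stage only $n-r$ items are gone, so $F$
contains $r$ parts of each agent's MMS partition. Thus $x_i\ge\alpha\mu_i$ for
every waiting agent $i$.

Fix $r$, $F$ and the thresholds as they are when this stops. If $r=0$, we are
done. If $F=\emptyset$, we are also done, since every waiting agent has
$\mu_i=0$. If $r=1$, then $F$ contains one of the last agent's parts, and
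Lemma~\ref{lem:single} gives her a bundle worth at least $\alpha\mu_i$.

Otherwise, renumber the waiting agents $1,\dots,r$. Each rejects every single
item of $F$, so $x_i>0$, and we may scale her values to make $x_i=1$. Since
$(r-2)(D-2)\ge0$,
\begin{equation}\label{eq:total}
  v_i(F)=\frac{r(D+2)}2\ge2r+D-2.
\end{equation}
Lemma~\ref{lem:pack} therefore supplies sets $S_1,\dots,S_r$ for agent~$1$. Fix
a greedy $(D+1)$-coloring of $F$, and run Algorithm~\ref{alg:trim} on $F$ with
these $r$ agents, letting each agent $i>1$ offer the free items of one color.
If she rejected all $D+1$ of these sets, Lemma~\ref{lem:trim} and the fact that
single items are worth less than~$1$ would give
\[
  v_i(F)<1+2(r-2)+(D+1)=2r+D-2,
\]
contradicting~\eqref{eq:total}. So every agent receives a bundle that she
accepts.

The minimal subset in step~2 is found by deleting items one at a time, for as
long as some deletion leaves a set that a waiting agent accepts. All steps thus
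take polynomial time.
\end{proof}

\section{Discussion}

The existence proof is short because Algorithm~\ref{alg:trim} treats all rounds
alike. Minimality forces an item that a waiting agent accepts on its own to be
allocated alone, if at all. Valuable items therefore need no preprocessing, and
no maximin share of a reduced instance has to be considered. Moreover, the
offers need not come from a common partition. The choice between an MMS
partition and an optimal coloring, which leads to different procedures
in~\cite{HH}, appears only as the number $t$ in the analysis.

The lone divider proof~\cite{Hummel} asks more of each round. The divider must
produce a bundle for every waiting agent, and a matching theorem must then find
a group of agents who can be served without envy from the rest. Here an agent
produces one set, and a fixed priority order decides who gets it. The matching
does buy a better ratio on non-bipartite graphs, which we do not recover, but
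Theorem~\ref{thm:exist} does not require it.

Theorem~\ref{thm:poly} matches or improves every polynomial-time ratio in the
corresponding theorem of~\cite{HH}, with a different algorithm. The original
uses Brooks' theorem~\cite{Brooks}, its algorithmic version~\cite{Lovasz75} and
the approximation algorithm of~\cite{HL}, and it treats cliques and odd cycles
separately. Lemmas~\ref{lem:pack} and~\ref{lem:single} replace all of this. It
would be interesting to know whether a rule as simple as
Algorithm~\ref{alg:trim} can also prove the existence of $1/2$-approximate MMS
allocations for every conflict graph with $\Delta<n$.

\end{document}
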